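# A short proof of the high density limit for the one-dimensional Schrödinger–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hajj and Ben Abdallah proved that the stationary one-dimensional Schrödinger–Poisson system with Boltzmann statistics is, at high density, exponentially close to a boundary layer described by a one-level problem on the half-line. We give an elementary proof of both of their main theorems. The layer profile is a rescaled piece of one explicit trajectory of an ordinary differential equation. The error estimates follow from two test functions, the min-max principle and Jensen's inequality. No minimizing sequence or weak limit is used.

## 1. The theorems

All functions are real, $\|\cdot\|$ is the $L^2$ norm, and functions in $H^1_0(0,L)$ are extended by zero. For $0<L\le\infty$ and a potential $W\ge0$, put

$$q_W(\phi)=\int(\phi'^2+W\phi^2),\qquad E_1^L[W]=\inf\{q_W(\phi):\phi\in H^1_0(0,L),\ \|\phi\|=1\}.$$

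For finite $L$, let $E_p^L[W]$ be the $p$-th Dirichlet eigenvalue of $-d^2/dx^2+W$ on $(0,L)$.

The **Boltzmann problem** on $(0,1)$ is

$$-\varepsilon^3V_\varepsilon''=\frac{\sum_{p\ge1} e^{-\mathcal E_p}\varphi_p^2}{\sum_{p\ge1} e^{-\mathcal E_p}},\qquad V_\varepsilon(0)=V_\varepsilon'(1)=0, \tag{B}$$

where $(\mathcal E_p,\varphi_p)$ are the normalized Dirichlet eigenpairs of $-d^2/dz^2+V_\varepsilon$. The **one-level problem** is

$$-\varepsilon^3\tilde V_\varepsilon''=\tilde\varphi_1^2,\qquad \tilde V_\varepsilon(0)=\tilde V_\varepsilon'(1)=0, \tag{G}$$

where $\tilde\varphi_1$ is the normalized Dirichlet ground state of $-d^2/dz^2+\tilde V_\varepsilon$. The **half-line problem** asks for $(U,E,\psi)$ with $\psi\in H^1_0(0,\infty)$, $\|\psi\|=1$ and

$$-U''=\psi^2,\quad U(0)=0,\quad U'\in L^2(0,\infty),\qquad -\psi''+U\psi=E\psi,\quad E=E_1^\infty[U]. \tag{H}$$

Finally, let

$$\dot H^1_0=\{W\ge0:\ W(0)=0,\ W'\in L^2(0,\infty)\},\qquad J_0(W)=\tfrac12\|W'\|^2-E_1^\infty[W].$$

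**Theorem 1.** *Problem (H) has a solution $(U_0,E_0,\psi_0)$, unique up to the sign of $\psi_0$. The potential $U_0$ is the unique minimizer of $J_0$ on $\dot H^1_0$.*

**Theorem 2.** *There are constants $g,k,C>0$ such that, for all small $\varepsilon$, any solutions of (B) and (G) satisfy*

$$\|V_\varepsilon-\tilde V_\varepsilon\|_{H^1(0,1)}\le C\varepsilon^{-2}e^{-g/(2\varepsilon^2)}, \tag{1}$$

$$\|\tilde V_\varepsilon-\varepsilon^{-2}U_0(\cdot/\varepsilon)\|_{H^1(0,1)}\le C\varepsilon^{-5/2}e^{-k/\varepsilon}. \tag{2}$$

*In particular, the two errors are $O(e^{-c/\varepsilon^2})$ and $O(e^{-c/\varepsilon})$ for some $c>0$.*

These are Theorems 1.1 and 1.2 of El Hajj and Ben Abdallah [EB]. The well-posedness of (B) and (G) is background that [EB] takes from Nier [N]. It is not part of either theorem, and we do not use it.

## 2. Previous work and what is new

The proof in [EB] is the only earlier one I know of. Berland [Be] solved the half-line problem numerically in a scale-free form. The contribution here is a simpler proof, which replaces each main step of [EB].

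| Step | In [EB] | Here |
|---|---|---|
| Half-line solution | Minimization of $J_0$, concentration-compactness, and differentiability of $E_1^\infty$ both below and at the essential spectrum | One ODE trajectory, stopped at its first zero and rescaled |
| Exponential decay | A separate barrier argument | Part of the construction |
| Estimate (2) | A second variational formulation in terms of $\psi$, and an $H^1$ coercivity estimate for it | Two test functions |
| Uniform spectral gap | Contradiction, weak limits and concentration-compactness | Test functions vanishing at one fixed point |
| Estimate (1) | Nier's variational characterizations of (B) and (G) | Jensen's inequality, applied directly to the solutions |

We assume only the local theory of ordinary differential equations, Jensen's inequality, and the eigenfunction expansion and min-max principle on a bounded interval.

The individual devices are classical. Identity (5) is Jacobi's ground state substitution. Inequality (6) expresses the convexity exploited in [N] and [EB]. The two uses of Jensen's inequality in §4.3 are the usual proof of the Peierls–Bogoliubov inequality. ODE methods and scaling are familiar for the attractive Schrödinger–Newton system [CSV], where one shoots from the origin. Here we start at infinity, so there is no shooting parameter to adjust.

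Section 5 is a complement that the proofs do not need. It shows that one may take $g=k^2=U_0(\infty)-E_0$, which identifies both exponents.

## 3. Proof of Theorem 1

### 3.1. Construction of the profile

Consider the system

$$u''=(1-w)u,\qquad w''=u^2. \tag{3}$$

Substituting

$$u=\sum_{n\ge0}a_ne^{-(2n+1)x},\qquad w=\sum_{n\ge1}b_ne^{-2nx},\qquad a_0=1,$$

gives, for $n\ge1$, the recursion

$$4n^2\,b_n=\sum_{j=0}^{n-1}a_ja_{n-1-j},\qquad 4n(n+1)\,a_n=-\sum_{j=1}^{n}b_ja_{n-j}.$$

Each sum has $n$ terms, so $|a_n|,|b_n|\le1$ by induction. The series therefore define a solution of (3) for $x>0$. As $x\to\infty$, it satisfies $u\sim e^{-x}$, $u'\sim-e^{-x}$ and $w,w'=O(e^{-2x})$.

Follow this solution leftwards from $+\infty$. Let $(x_0,\infty)$, with $x_0\ge-\infty$, be the largest such interval on which it exists and $u>0$. On this interval $w''>0$, so $w'<0<w$. Moreover,

$$\big(e^{-x}(u+u')\big)'=-e^{-x}wu<0.$$

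Thus $e^{-x}(u+u')$ decreases to $0$ and is positive. So $e^xu$ increases to $1$, and $0<u<e^{-x}$ on $(x_0,\infty)$.

Suppose $x_0=-\infty$. Since $w$ is convex and strictly decreasing, $w\to+\infty$ at $-\infty$. Then $u''+u=(2-w)u<0$ on some interval $[s,s+\pi]$. This contradicts

$$\int_s^{s+\pi}(u''+u)\sin(x-s)\,dx=u(s)+u(s+\pi)>0.$$

Hence $x_0$ is finite, and $u$ is bounded near $x_0$. By (3), so are $w'$ and $w$, and then $u'$. The solution therefore extends past $x_0$, and maximality forces $u(x_0)=0$. Also $u'(x_0)\ne0$, because $u$ is a nonzero solution of a linear second order equation.

Define $k>0$ by $k^3\int_{x_0}^\infty u^2=1$. For $x\ge0$ set

$$\psi_0(x)=k^2u(x_0+kx),\qquad U_0(x)=k^2\big(w(x_0)-w(x_0+kx)\big),\qquad E_0=k^2\big(w(x_0)-1\big).$$

By (3), this triple satisfies every condition in (H), except possibly $E_0=E_1^\infty[U_0]$. In addition,

$$0<\psi_0(x)\le Ce^{-kx}\quad(x>0),\qquad U_0-E_0\ \text{ increases to }\ k^2. \tag{4}$$

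### 3.2. The function $\psi_0$ is the ground state

Put $Q(\phi)=q_{U_0}(\phi)-E_0\|\phi\|^2$ and $y=\psi_0'/\psi_0$. Since $y'+y^2=U_0-E_0$,

$$\phi'^2+(U_0-E_0)\phi^2=(\phi'-y\phi)^2+(y\phi^2)'.$$

Let $\phi$ be Lipschitz, with bounded support and $\phi(0)=0$. Then $y\phi^2\to0$ at $0$, because $\psi_0'(0)\neq0$. Integrating gives

$$Q(\phi)=\int_0^\infty\psi_0^2\,\big((\phi/\psi_0)'\big)^2. \tag{5}$$

Since $U_0$ is bounded, $Q\ge0$ on $H^1_0(0,\infty)$ by density. Integration by parts gives $Q(\psi_0)=0$. Hence $E_0=E_1^\infty[U_0]$, and we have a solution of (H).

### 3.3. Minimality and uniqueness

Let $(U,E,\psi)$ be any solution of (H). Since $U'\in L^2$, we have $U'(x)=\int_x^\infty\psi^2$. So $U\in\dot H^1_0$, and Fubini's theorem gives

$$\int W\psi^2=\int W'U'<\infty\qquad(W\in\dot H^1_0).$$

Multiplying the Schrödinger equation by $\psi$ and integrating gives $q_U(\psi)=E$. Here the boundary term $\psi\psi'$ is integrable, so it tends to zero along a sequence going to infinity. Therefore

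$$E_1^\infty[W]\le q_W(\psi)=E_1^\infty[U]+\int(W'-U')U',$$

which rearranges to

$$J_0(W)\ge J_0(U)+\tfrac12\|W'-U'\|^2\qquad(W\in\dot H^1_0). \tag{6}$$

So the potential of any solution is the unique minimizer of $J_0$. Hence $U=U_0$ and $E=E_0$. Now $\psi$ and $\psi_0$ solve the same linear equation, vanish at $0$ and have norm $1$. Thus $\psi=\pm\psi_0$. ∎

## 4. Proof of Theorem 2

Let $L=1/\varepsilon$ be large and put $\beta=L^2$. Constants $C$ do not depend on $L$. Define $U$ and $\tilde U$ on $[0,L]$ by

$$V_\varepsilon(z)=L^2U(Lz),\qquad \tilde V_\varepsilon(z)=L^2\tilde U(Lz).$$

Let $(E_p,\psi_p)$ and $(\tilde E_p,\tilde\psi_p)$, $p\ge1$, be the corresponding normalized Dirichlet eigenpairs on $(0,L)$. Problems (B) and (G) become

$$-U''=\sum_{p\ge1}n_p\psi_p^2,\quad n_p=\frac{e^{-\beta E_p}}{\sum_{j\ge1} e^{-\beta E_j}},\qquad\qquad -\tilde U''=\tilde\psi_1^2.$$

Both potentials vanish at $0$ and have zero derivative at $L$. To return to the original variables we use

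$$\|L^2f(L\,\cdot)\|_{H^1(0,1)}^2\le2L^5\|f'\|^2_{L^2(0,L)}\qquad\text{when }f(0)=0. \tag{7}$$

Extend $\tilde U$ by the constant $\tilde U(L)$ beyond $L$. Then $\tilde U'(x)=\int_x^\infty\tilde\psi_1^2\in[0,1]$, so $0\le\tilde U(x)\le x$. The test function $\sqrt2\sin\pi x$ on $(0,1)$ gives

$$\tilde E_1\le\pi^2+1<11.$$

### 4.1. The one-level problem and the half-line

Set $D=(\tilde U-\tilde E_1)-(U_0-E_0)$ on $[0,\infty)$. By the definition of $\tilde E_1$,

$$Q(\phi)+\int D\phi^2\ge0\quad\text{for }\phi\in H^1_0(0,L),\qquad\text{with equality for }\phi=\tilde\psi_1.$$

Let $\chi$ equal $1$ on $[0,L-1]$, equal $0$ on $[L,\infty)$, and be affine in between. By (5) and (4),

$$Q(\chi\psi_0)=\int\chi'^2\psi_0^2\le\tau,\qquad\text{where }\ \tau:=\int_{L-1}^\infty\psi_0^2\le Ce^{-2kL}.$$

Since $Q\ge0$, the choices $\phi=\tilde\psi_1$ and $\phi=\chi\psi_0$ give

$$\int D\tilde\psi_1^2\le0,\qquad \int D\chi^2\psi_0^2\ge-\tau. \tag{8}$$

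The function $D$ is bounded and satisfies $-D''=\tilde\psi_1^2-\psi_0^2$. Its derivative vanishes at infinity, and also at $0$, because both densities have mass $1$. Moreover $-D\le11+k^2$ by (4). Integrating by parts and using (8),

$$\|D'\|^2=\int D\tilde\psi_1^2-\int D\chi^2\psi_0^2-\int D(1-\chi^2)\psi_0^2\le(12+k^2)\,\tau. \tag{9}$$

Since $D'=\tilde U'-U_0'$, estimates (9) and (7) prove (2).

### 4.2. The spectral gap

By (4), we can fix $R>0$ with $U_0(R)>E_0$. The ground state for $U_0$ on $(0,R)$, extended by zero, is not a multiple of $\psi_0$. So (5) gives $E_1^R[U_0]>E_0$. Put

$$g=\min\{E_1^R[U_0],\,U_0(R)\}-E_0>0.$$

If $\phi\in H^1_0(0,L)$ vanishes at $R$, then $Q(\phi)\ge g\|\phi\|^2$. Indeed, on $(0,R)$ we use the definition of $E_1^R[U_0]$, and beyond $R$ we use $U_0\ge U_0(R)$. Every two-dimensional subspace of $H^1_0(0,L)$ contains a nonzero function vanishing at $R$. The min-max principle therefore gives

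$$E_2^L[U_0]\ge E_0+g. \tag{10}$$

We transfer this bound to $\tilde U$. For large $L$ we have $\int\chi^2\psi_0^2\ge\frac12$, so (8) implies $\max_{[0,L]}D\ge-2\tau$. The oscillation of $D$ on $[0,L]$ is at most $\sqrt L\,\|D'\|$. By (9), it follows that $D\ge-C\sqrt L\,e^{-kL}$ on $[0,L]$. Since $\tilde U-\tilde E_1=U_0-E_0+D$, min-max and (10) give

$$\tilde E_2-\tilde E_1\ge g-C\sqrt L\,e^{-kL}. \tag{11}$$

### 4.3. The Boltzmann problem and the one-level problem

On $(0,L)$ put

$$\delta=U-\tilde U,\qquad d_p=\int\delta\psi_p^2,\qquad \tilde d=\int\delta\tilde\psi_1^2,\qquad \Delta_j=\tilde E_j-\tilde E_1.$$

The numbers $d_p$ are bounded by $\|\delta\|_\infty$. The two Poisson equations and $\delta(0)=\delta'(L)=0$ give

$$\|\delta'\|^2=\sum_pn_p(d_p-\tilde d).$$

Since $E_1\le q_U(\tilde\psi_1)=\tilde E_1+\tilde d$, the weights satisfy

$$n_p\le e^{-\beta(E_p-E_1)}\le e^{-\beta(E_p-\tilde E_1-\tilde d)}.$$

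Let $c_{pj}=\big(\int\psi_p\tilde\psi_j\big)^2$. By Parseval's identity, every row and every column of $(c_{pj})$ sums to $1$. Expanding $\psi_p$ in the basis $(\tilde\psi_j)$ gives

$$E_p-d_p-\tilde E_1=q_{\tilde U}(\psi_p)-\tilde E_1=\sum_jc_{pj}\Delta_j.$$

Now apply Jensen's inequality, the bound on $n_p$, and Jensen's inequality again:

$$e^{\beta\|\delta'\|^2}\le\sum_pn_pe^{\beta(d_p-\tilde d)}\le\sum_pe^{-\beta(E_p-d_p-\tilde E_1)}\le\sum_{p,j}c_{pj}e^{-\beta\Delta_j}=1+\sum_{j\ge2}e^{-\beta\Delta_j}.$$

Because $\tilde U\ge0$, we have $\Delta_j\ge\pi^2j^2/L^2-11$, and so $\sum_je^{-\Delta_j}\le CL$. Using $e^t\ge1+t$, then (11) and $\beta=L^2$, we obtain

$$L^2\|\delta'\|^2\le\sum_{j\ge2}e^{-\beta\Delta_j}\le e^{-(\beta-1)\Delta_2}\sum_{j\ge2}e^{-\Delta_j}\le CL\,e^{-gL^2}.$$

With (7), this proves (1). ∎

## 5. Complement: one may take $g=k^2$

The proof of (1) works for any $g>0$ that satisfies (10). The next result supplies such a value.

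**Proposition.** *For every finite $L$, we have $E_2^L[U_0]>E_0+k^2=U_0(\infty)$.*

*Proof.* On $(0,\infty)$ let $y=\psi_0'/\psi_0$, $F=U_0'>0$ and

$$P=y^2-y'=2y^2-(U_0-E_0).$$

At infinity $y\to-k$, so $P\to k^2$. The equations give

$$(\psi_0^2y')'=(\psi_0\psi_0''-\psi_0'^2)'=F\psi_0^2=-FF'.$$

Integrating from infinity yields $y'=-F^2/(2\psi_0^2)<0$. The function $G=\psi_0^2+2yF$ tends to $0$ at infinity and has $G'=2y'F<0$, so $G>0$. Hence

$$P'=4yy'-F=-FG/\psi_0^2<0,$$

and $P>k^2$ everywhere.

Let $\phi$ be the second Dirichlet eigenfunction on $(0,L)$, with eigenvalue $E_0+\lambda$. Set $\eta=\phi'-y\phi=\psi_0(\phi/\psi_0)'$. Then

$$\eta(0+)=0,\qquad \eta'=-y\eta-\lambda\phi,\qquad \eta''=(P-\lambda)\eta.$$

The function $\phi$ vanishes at some $a\in(0,L)$ and at $L$. By Rolle's theorem, $\eta(b)=0$ for some $b\in(a,L)$. Also $\eta\not\equiv0$ on $(0,b)$, since otherwise $\phi/\psi_0$ would be constant there, hence zero. So $|\eta|$ has a positive maximum at a point of $(0,b)$. At that point $\eta\eta''\le0$, which gives $\lambda\ge P>k^2$. ∎

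It follows that the half-line Dirichlet operator $-d^2/dx^2+U_0$ has exactly one eigenvalue below $U_0(\infty)$. Otherwise, cutting off two eigenfunctions would give $E_2^L[U_0]<U_0(\infty)$ for large $L$. Böckenhoff [Bö] reports a single bound state for the fully screened accumulation layer on numerical grounds.
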